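\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\Btil}{\widetilde{B}}
\newcommand{\ztil}{\tilde{z}}
\newcommand{\sigmatil}{\tilde{\sigma}}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title[The macroscopic Schoen inequality]{A short proof of the macroscopic Schoen inequality of Balacheff and Karam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Balacheff and Karam: if the volume of a closed Riemannian $n$-manifold is small compared with its simplicial volume, then for every $R\geq 1$ some ball in its universal cover grows by a larger factor between the radii $R/2$ and $R$ than a hyperbolic ball does. Instead of smoothing bounded cocycles, we write down a single cycle in terms of a partition of unity and estimate its norm by H\"older's inequality. This also yields an integral form of the theorem and the explicit constant $(4en)^{-n}$, which is optimal up to an exponential factor.
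\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gu11}, L.~Guth conjectured that a metric of less than hyperbolic volume on a closed hyperbolic manifold must have, for each $R>0$, a ball of radius $R$ in the universal cover with volume greater than $V_{hyp}(R)$, the volume of an $R$-ball in $\HH^n$. He proved this for $R=1$ with the loss of a dimensional constant in the hypothesis. As $R\to 0$, the conjecture turns into R.~Schoen's conjecture on volume and scalar curvature.

Scalar curvature can also be read from the ratio of the volumes of two small concentric balls. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 2$, with simplicial volume $\|M\|$ and universal cover $\Mtil$. Write $|\Btil(y,R)|$ for the volume of a ball of $\Mtil$, and put
$$
Q_R(y)=\frac{|\Btil(y,R)|}{|\Btil(y,R/2)|}.
$$
This continuous function on $\Mtil$ descends to $M$. F.~Balacheff and S.~Karam obtained the following non-sharp macroscopic form of Schoen's conjecture \cite[Theorem 1.2]{BK19}.

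\begin{theorem}[Balacheff \& Karam]\label{th:main}
For some $\alpha_n>0$ depending only on $n$, the condition $\vol(M,g)<\alpha_n\|M\|$ implies that
$$
\max_{y\in\Mtil}Q_R(y)>\frac{V_{hyp}(R)}{V_{hyp}(R/2)}\qquad\text{for every } R\geq 1.
$$
\end{theorem}

Our purpose is to give a simpler proof. It shows that one can take $\alpha_n=(4en)^{-n}$, as a consequence of the following integral inequality.

\begin{theorem}\label{th:integral}
For every $R\geq 1$,
$$
\|M\|\leq (4n)^n\int_M Q_R^{1/R}\,d\vol_g .
$$
\end{theorem}

The application to Guth's conjecture in negative curvature, \cite[Theorem 1.3]{BK19}, then takes a few lines. It is contained in the next statement, since by the theorem of Gromov and Thurston \cite{Gro82,Thu78} a hyperbolic manifold has volume $\mathcal V_n\|M\|$, where $\mathcal V_n$ is the largest volume of an ideal simplex in $\HH^n$.

\begin{corollary}\label{cor:main}
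If $g$ has non-positive sectional curvature and $\vol(M,g)<(8en)^{-n}\|M\|$, then $\max_{y\in\Mtil}|\Btil(y,R)|>V_{hyp}(R)$ for every $R\geq 1$.
\end{corollary}

Much more is now known about the volumes of the balls themselves. Braun and Sauer \cite{BS21} extended Guth's theorem to arbitrary closed manifolds. Following Alpert \cite{Alp26}, Zhang \cite{Zha26} obtained the non-sharp Guth conjecture for all $R\geq 1$ with no curvature assumption on $g$, and Chodosh and Vikman \cite{CV26} settled the sharp conjecture for surfaces. A non-sharp form of Schoen's conjecture itself appears in the preprint \cite{OAI26}. These results do not address the ratio $Q_R$, and the only proof of Theorem \ref{th:main} that we know of is the original one.

That proof rests on Gromov's smoothing inequality \cite{Gro82}. One starts from a bounded cocycle, antisymmetrizes it, diffuses it along a family of measures, and checks that its class is unchanged. One then converts it into a differential form on a Banach space of measures, whose integral is computed by a homotopy to linear simplices. We avoid these steps by working with chains. To an equivariant partition of unity $(\varphi_\gamma)$ on $\Mtil$ and a fundamental domain $D$ we attach the finite sum
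\begin{equation}\label{eq:cycle}
c=\sum_{\gamma_0,\ldots,\gamma_n\in\pi_1M}\Big(\int_D\varphi_{\gamma_0}\,d\varphi_{\gamma_1}\wedge\dots\wedge d\varphi_{\gamma_n}\Big)\,(\gamma_0,\ldots,\gamma_n).
\end{equation}
It represents the fundamental class because of Stokes' formula and the identity $\sum\varphi_\gamma=1$, and its norm is visibly at most $\int_M(\sum|d\varphi_\gamma|)^n$. For a partition of unity made from the kernel $(R-d)_+^{nR}$, H\"older's inequality bounds this integrand by $(4n)^nQ_R^{1/R}$.

The underlying idea, to spread each point over a ball and bound $\|M\|$ by the $n$-th power of a derivative, is Gromov's. Its use at a fixed radius is due to Balacheff and Karam. A version of Gromov's cocycle construction with finitely supported measures can be found in \cite[Section 2.2]{OAI26}. The forms in \eqref{eq:cycle} are classical: they come from the comparison of \v{C}ech and de Rham cohomology \cite{Wei52}, and they represent group cocycles in higher index theory \cite{CM90,Lot92}. Tent functions normalized in $L^p$ are a familiar tool of coarse geometry, see for instance \cite{Tes08}. Our contribution is to read these forms as the coefficients of an efficient cycle, and to pair them with this kernel.

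Section \ref{sec:straight} recalls the standard facts that we need on simplicial volume. The chain \eqref{eq:cycle} is studied in section \ref{sec:partition}, and the three statements above are proved in section \ref{sec:proofs}.

\section{Simplicial volume via straightening maps}\label{sec:straight}

Passing to the orientation cover of a non-orientable manifold doubles $\|M\|$ and all integrals over $M$, and does not change $\Mtil$. So we assume that $M$ is oriented.

Let $\Gamma=\pi_1M$, and let $C_*$ be the complex of smooth real singular chains of $\Mtil$. A smooth triangulation of $M$ with ordered vertices gives a fundamental cycle $z=\sum_j\pm\sigma_j$. Lift each simplex to obtain a chain $\ztil=\sum_j\pm\sigmatil_j\in C_n$, and let $D$ be the union of the lifted simplices. The translates of the compact set $D$ cover $\Mtil$ and overlap in sets of measure zero.

\subsection{The two definitions}
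For $X=\Gamma$ or $X=\Mtil$, let $K_k(X)$ be the real vector space with basis $X^{k+1}$. It carries the diagonal action of $\Gamma$, the $\ell_1$-norm $|\cdot|_1$, and the boundary operator
$$
\partial(x_0,\ldots,x_k)=\sum_{i=0}^k(-1)^i(x_0,\ldots,\widehat{x_i},\ldots,x_k).
$$
Identifying $\Gamma$ with an orbit, we have $K_*(\Gamma)\subset K_*(\Mtil)$. Let $v:C_*\to K_*(\Mtil)$ send a simplex to the list of its vertices.

The standard simplicial volume $\|M\|$ is the infimum of the $\ell_1$-norms of the real singular cycles homologous to $z$. The proof in \cite{BK19} is carried out for Gromov's alternative definition
$$
\|M\|'=1/\inf\|\omega\|_\infty ,
$$
where $\omega$ ranges over the $\Gamma$-invariant Borel functions on $\Mtil^{n+1}$ whose linear extension to $K_n(\Mtil)$ vanishes on boundaries and satisfies $\omega(v\ztil)=1$. The equality $\|M\|=\|M\|'$ is quoted there from \cite{Gro82}.

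We treat both definitions. For $\|M\|'$ nothing needs to be quoted. For $\|M\|$ we use the result behind that equality, the \emph{mapping theorem} (\cite[Section 3.1]{Gro82}, see also \cite{Iva87}): a map between connected countable CW complexes which induces an isomorphism on $\pi_1$ preserves the $\ell_1$-seminorm on real homology.

\subsection{Straightening maps}
By a \emph{resolution} we mean an exact sequence $\cdots\to A_1\to A_0\to\R\to 0$ of real $\Gamma$-modules, the action on $\R$ being trivial. The map $A_0\to\R$ is called the augmentation, and in our examples it is the sum of the coefficients. Both complexes $K_*(X)$ are resolutions, since inserting a fixed point of $X$ in front of each tuple is a contracting homotopy.

\begin{definition}
A straightening is a $\Gamma$-equivariant chain map from $C_*$ to a resolution which sends each point of $\Mtil$ to a chain of augmentation $1$.
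\end{definition}

For example, $v$ is a straightening. The next lemma is the usual comparison argument of homological algebra. We write $A_*/\Gamma$ for the quotient of $A_*$ by the span of the elements $\gamma a-a$.

\begin{lemma}\label{lem:compare}
If $\Phi,\Psi:C_*\to A_*$ are straightenings, then $\Phi\ztil$ and $\Psi\ztil$ are homologous cycles of $A_*/\Gamma$.
\end{lemma}

\begin{proof}
We construct equivariant maps $H:C_k\to A_{k+1}$ with $\Phi-\Psi=\partial H+H\partial$ by induction, starting from $H=0$ in degree $-1$. For a $k$-simplex $\sigma$, the chain $\Phi\sigma-\Psi\sigma-H\partial\sigma$ is a cycle (of augmentation $0$ if $k=0$), so it equals some $\partial b$. Set $H\sigma=b$ for one simplex in each orbit and extend equivariantly, which is possible as $\Gamma$ acts freely on simplices. Since $\partial z=0$, the chain $\partial\ztil$ vanishes in $C_*/\Gamma$. Hence in $A_*/\Gamma$ both $\Phi\ztil$ and $\Psi\ztil$ are cycles, and their difference is $\partial H\ztil$.
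\end{proof}

\begin{proposition}\label{prop:norm}
For every straightening $\Phi:C_*\to K_*(\Gamma)$, both $\|M\|'$ and $\|M\|$ are at most $|\Phi\ztil|_1$.
\end{proposition}

\begin{proof}
Compare $\Phi$ with $v$ in $K_*(\Mtil)$. For every $\omega$ as above, the lemma gives
$$
1=\omega(v\ztil)=\omega(\Phi\ztil)\leq\|\omega\|_\infty|\Phi\ztil|_1 ,
$$
which is the bound on $\|M\|'$.

Next, let $E\Gamma$ be the contractible $\Delta$-complex with one $k$-simplex for each element of $\Gamma^{k+1}$ \cite[Example 1B.7]{Hat02}. Its singular chain complex is a resolution containing $K_*(\Gamma)$. The classifying map $u:M\to E\Gamma/\Gamma$ has an equivariant lift $\Mtil\to E\Gamma$, which induces a second straightening. By the lemma, the projection of $\Phi\ztil$ represents $u_*[M]$. This class has seminorm $\|M\|$ by the mapping theorem, so $\|M\|\leq|\Phi\ztil|_1$.
\end{proof}

From here on, $\|M\|$ may be read in either sense.

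\section{The partition of unity inequality}\label{sec:partition}

An \emph{equivariant partition of unity} is a family $(\varphi_\gamma)_{\gamma\in\Gamma}$ of non-negative, compactly supported $C^1$ functions on $\Mtil$ such that $\varphi_{\gamma'\gamma}(\gamma'y)=\varphi_\gamma(y)$ and $\sum_\gamma\varphi_\gamma=1$. As $\Gamma$ acts properly, a compact set meets only finitely many of the supports. The function $\sum_\gamma|d\varphi_\gamma|$ is $\Gamma$-invariant and so descends to $M$.

\begin{theorem}\label{th:partition}
Every equivariant partition of unity satisfies
$$
\|M\|\leq\int_M\Big(\sum_{\gamma}|d\varphi_\gamma|\Big)^n d\vol_g .
$$
\end{theorem}

\begin{proof}
For a smooth $k$-simplex $\sigma$ of $\Mtil$, define
$$
\Phi\sigma=\sum_{\gamma_0,\ldots,\gamma_k}\Big(\int_\sigma\varphi_{\gamma_0}\,d\varphi_{\gamma_1}\wedge\dots\wedge d\varphi_{\gamma_k}\Big)\,(\gamma_0,\ldots,\gamma_k)\ \in K_k(\Gamma).
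$$
The sum is finite and $\Phi$ is equivariant. A point $y$ is sent to $\sum_\gamma\varphi_\gamma(y)\,(\gamma)$, which has augmentation $1$.

Let us compute $\partial\Phi\sigma$ for $k\geq1$. For each $i\geq 1$, the terms in which $\gamma_i$ is deleted add up to zero, because $\sum_{\gamma_i}d\varphi_{\gamma_i}=0$. In the terms where $\gamma_0$ is deleted we use $\sum_{\gamma_0}\varphi_{\gamma_0}=1$. Thus
\begin{align*}
\partial\Phi\sigma&=\sum_{\gamma_1,\ldots,\gamma_k}\Big(\int_\sigma d\varphi_{\gamma_1}\wedge\dots\wedge d\varphi_{\gamma_k}\Big)\,(\gamma_1,\ldots,\gamma_k)\\
&=\sum_{\gamma_1,\ldots,\gamma_k}\Big(\int_{\partial\sigma}\varphi_{\gamma_1}\,d\varphi_{\gamma_2}\wedge\dots\wedge d\varphi_{\gamma_k}\Big)\,(\gamma_1,\ldots,\gamma_k)=\Phi\partial\sigma
\end{align*}
by Stokes' formula, which extends from smooth to $C^1$ functions since both integrals are continuous in the $C^1$ topology.

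So $\Phi$ is a straightening, and $\Phi\ztil$ is the chain $c$ of \eqref{eq:cycle}. The norm of a wedge product of covectors is at most the product of their norms. Therefore Proposition \ref{prop:norm} gives
\[
\|M\|\leq|c|_1\leq\int_D\sum_{\gamma_0,\ldots,\gamma_n}\varphi_{\gamma_0}|d\varphi_{\gamma_1}|\cdots|d\varphi_{\gamma_n}|\,d\vol=\int_M\Big(\sum_\gamma|d\varphi_\gamma|\Big)^nd\vol_g .\qedhere
\]
\end{proof}

\section{Application to volumes of balls}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:integral}}
Let $p=nR\geq 2$. With $t_+=\max(t,0)$ and $dx$ the Riemannian measure of $\Mtil$, set
$$
f_\gamma(y)=\int_{\gamma D}\big(R-d(x,y)\big)_+^p\,dx,\qquad
F(y)=\sum_\gamma f_\gamma(y)=\int_{\Btil(y,R)}\big(R-d(x,y)\big)^p\,dx .
$$
The integrand of $f_\gamma$ is Lipschitz in $y$, uniformly in $x$. It is $C^1$ near any given point $y_0$ unless $x$ is $y_0$ or lies in its cut locus, and these $x$ form a null set. By dominated convergence, $f_\gamma$ is $C^1$ and can be differentiated under the integral sign. Since $F$ is positive and $\Gamma$-invariant, the functions $\varphi_\gamma=f_\gamma/F$ form an equivariant partition of unity.

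At any point $y$, H\"older's inequality gives
$$
\sum_\gamma|df_\gamma|\leq p\int_{\Btil(y,R)}\big(R-d(x,y)\big)^{p-1}dx\leq p\,F^{1-1/p}\,|\Btil(y,R)|^{1/p},
$$
while $F\geq (R/2)^p\,|\Btil(y,R/2)|$. As $d\varphi_\gamma=(df_\gamma-\varphi_\gamma\,dF)/F$ and $|dF|\leq\sum_\gamma|df_\gamma|$, we obtain
$$
\sum_\gamma|d\varphi_\gamma|\leq\frac2F\sum_\gamma|df_\gamma|\leq 2p\left(\frac{|\Btil(y,R)|}{F}\right)^{1/p}\leq\frac{4p}{R}\,Q_R^{1/p}=4n\,Q_R^{1/(nR)}.
$$
It remains to insert this bound in Theorem \ref{th:partition}.\qed

\subsection{Proof of Theorem \ref{th:main}}
Let $\omega_n$ be the volume of the Euclidean unit ball, so that $V_{hyp}(R)=n\omega_n\int_0^R\sinh^{n-1}t\,dt$. Substituting $t=2s$ and using $\sinh 2s=2\cosh s\sinh s$, we find for $R\geq1$
$$
\frac{V_{hyp}(R)}{V_{hyp}(R/2)}\leq 2\big(2\cosh(R/2)\big)^{n-1}\leq\big(2\cosh(R/2)\big)^n\leq e^{nR},
$$
the last step because $e^{-1/2}+e^{-3/2}<1$. If $\vol(M,g)<(4en)^{-n}\|M\|$, then by Theorem \ref{th:integral} the mean value of $Q_R^{1/R}$ over $M$ exceeds $e^n$. Hence $Q_R(y)>e^{nR}$ at some point $y$.\qed

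\subsection{Proof of Corollary \ref{cor:main}}
This time the mean value of $Q_R^{1/R}$ exceeds $(2e)^n$, so $Q_R(y)>2^ne^{nR}$ at some point $y$. In non-positive curvature the exponential map of $\Mtil$ at $y$ is a diffeomorphism that does not decrease lengths, so $|\Btil(y,R/2)|\geq\omega_n(R/2)^n$. Consequently
$$
|\Btil(y,R)|>\omega_nR^ne^{nR}\geq V_{hyp}(R),
$$
where the second inequality follows from $\sinh t\leq te^t$.\qed

\subsection{Concluding remarks}
The conclusion of Theorem \ref{th:main} fails for a hyperbolic metric. Every admissible constant therefore satisfies $\alpha_n\leq\mathcal V_n\leq\pi/(n-1)!$, see \cite[Chapter 6]{Thu78} for the last bound. Together with the value $(4en)^{-n}$, this shows that the best possible $\alpha_n^{1/n}$ has order $1/n$. The constant found in \cite{BK19} is at most $1/(n!\,(4n-4)^n)$, where the factor $n!$ comes from the smoothing inequality.

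Theorem \ref{th:integral} also contains Gromov's comparison between simplicial volume and the volume entropy $h$. Indeed $Q_R^{1/R}$ tends uniformly to $e^{h/2}$ as $R\to\infty$. Applying the theorem to the metrics $t^2g$ gives $\|M\|\leq(4nt)^ne^{h/(2t)}\vol(M,g)$ for all $t>0$, and taking the infimum over $t$ yields $\|M\|\leq(2eh)^n\vol(M,g)$.

\end{document}
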